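\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Parking on the lattice: exact growth rates and moving spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place a car or a parking space at each site of $\bZ^d$, independently and with equal probabilities, and let each car follow a random walk until it finds a free space. Przykucki, Roberts and Scott determined the expected journey length by time $t$ on $\bZ$ up to a logarithmic factor, and Bou-Rabee and Panagiotis recently found its order in every dimension. We show that it is $(\gamma^{-1}+2\gamma/\pi^2)\log t+O(1)$ for $d=4$ and $\gamma^{-1}\log t+O(1)$ for $d\ge5$, where $\gamma$ is the escape probability of simple random walk. We also show that the probability of still driving at time $t$ has order $t^{-\min\{d,4\}/4}$, which is new for $d\ge4$. We then prove that the same rate holds in continuous time when the spaces move at any positive speed. This confirms the conjectured extension of a theorem of Bramson and Lebowitz to unequal positive jump rates. For $d\ge5$ we obtain the exact asymptotics of the tail in both models.
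\end{abstract}

\section{Introduction}

In the classical parking problem of Konheim and Weiss \cite{KW}, drivers choose random starting points on a one-way street and take the first free space that they reach. Damron, Gravner, Junge, Lyu and Sivakoff \cite{DGJLS} introduced a version in which the routes are random as well. Each site of $\bZ^d$ independently holds a car with probability $p$, and a parking space otherwise. The cars perform independent simple random walks in discrete time, and a car that reaches a free space parks there for good. If several cars reach a free space together, one of them is chosen at random.

We study the critical case, so $p=1/2$ throughout. Let $\tau$ be the time at which the car starting at the origin parks, with $\tau=0$ if the origin is a space. For $d=1$, Przykucki, Roberts and Scott \cite{PRS} proved that
\[
ct^{3/4}(\log t)^{-1/4}\le \bE[\tau\wedge t]\le Ct^{3/4}.
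\]
Johnson, Junge, Lyu and Sivakoff \cite{JJLS} obtained related bounds in continuous time. The strongest results so far come from a comparison with the divisible sandpile, due to Bou-Rabee and Panagiotis. For the present model they are as follows.

\begin{thm}[\cite{BP}]\label{thm:BP}
For $d\le3$ we have $\bP[\tau>t]\asymp t^{-d/4}$, and $t^{d/4-1}\bE[\tau\wedge t]$ has a positive finite limit. For $d\ge4$ we have $\bE[\tau\wedge t]\asymp\log t$ and $c/t\le\bP[\tau>t]\le C(\log t)/t$.
\end{thm}

For $d\ge4$ this leaves open both the leading constant of $\bE[\tau\wedge t]$ and the order of the tail. Our first two theorems settle these questions. Let $G$ be the Green function of simple random walk on $\bZ^d$, and let $\gamma=1/G(0)$ be the probability that the walk never returns to its starting point.

\begin{thm}\label{thm:constants}
Consider the parking process on $\bZ^d$ with $p=1/2$.
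\begin{enumerate}
\item If $d=4$, then
\[
\bE[\tau\wedge t]=\Big(\frac1\gamma+\frac{2\gamma}{\pi^2}\Big)\log t+O(1).
\]
\item If $d\ge5$, then
\[
\bP[\tau>t]\sim\frac1{\gamma t}\qquad\text{and}\qquad \bE[\tau\wedge t]=\frac1\gamma\log(\gamma Zt)+o(1),
\]
where $Z=\frac12\prod_{x\ne0}\cosh\log(1-\gamma G(x))$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tail}
For the parking process on $\bZ^d$ with $p=1/2$ and any $d\ge1$, we have $\bP[\tau>t]\asymp t^{-\min\{d,4\}/4}$.
\end{thm}

The cases $d\le3$ of Theorem \ref{thm:tail} are already in Theorem \ref{thm:BP}. We obtain them again from an estimate that we need in higher dimensions.

\begin{rem}
Here is a heuristic for the constants. A cloud of independent walks making $u$ visits per site misses a given site with probability about $e^{-\gamma u}$, as in random interlacements \cite{Sz}. In the parking process, $u$ has mean $m_t=\bE[\tau\wedge t]$ and fluctuates like $\sum_{|x|\le\sqrt t}G(x)\eta(x)$, where $\eta(x)=\pm1$ records the initial configuration. The variance of this sum is bounded for $d\ge5$, and is about $(4/\pi^2)\log t$ for $d=4$. The density of free spaces is the growth rate of $m_t$. This suggests $m_t'\approx e^{-\gamma m_t}$ for $d\ge5$, and $m_t'\approx t^{2\gamma^2/\pi^2}e^{-\gamma m_t}$ for $d=4$.
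\end{rem}

Our third theorem allows the spaces to move. In the \emph{mobile process}, time is continuous, cars jump at rate $1$ and spaces jump at rate $\lambda>0$. A car and a space are both removed when they meet. This is the two-type diffusion-limited annihilating system. For $\lambda=1$, Bramson and Lebowitz \cite{BL} proved that the density has order $t^{-\min\{d,4\}/4}$. The same rate has been conjectured for unequal speeds; see \cite[Section 1]{JJLS} for the history. Cabezas, Rolla and Sidoravicius \cite{CRS} proved the lower bound $c/t$ for all speeds, and \cite{JJLS} gives the lower bound $c(t\log t)^{-d/4}$ for $d\le3$. We know of no earlier matching upper bound for positive $\lambda\ne1$, even on $\bZ$.

\begin{thm}\label{thm:mobile}
For the mobile process on $\bZ^d$ with $p=1/2$, any $d\ge1$ and any $\lambda>0$, we have
\[
\bP[\tau>t]\asymp t^{-\min\{d,4\}/4}.
\]
If $d\ge5$, then $\bP[\tau>t]\sim 1/((1+\lambda)\gamma t)$.
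\end{thm}

We use two main techniques. The first combines the tracers of \cite{BL,CRS} with the Efron--Stein inequality. It shows that cars are evenly spread, so that a typical car parks about as readily as an independent \emph{test car}. The fact that a surviving car leaves no free space on its route is also exploited in \cite{BP}. The use of a variance bound to justify a rate equation follows van den Berg and Kesten \cite{BK}. The second technique is an exact formula for the probability that a space stays free, obtained by conditioning the cars to avoid it. This change of measure is in the spirit of the spine method \cite{LPP}, a form of which was applied to parking on trees in \cite{JJLS}.

Section \ref{sec:model} sets up these tools, and Section \ref{sec:bounds} collects probabilistic estimates. Section \ref{sec:poly} gives polynomial bounds on the tail. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds for $d\ge4$, and complete the proofs of Theorems \ref{thm:constants} and \ref{thm:tail}. Theorem \ref{thm:mobile} is proved in Section \ref{sec:mobile}, which does not depend on Sections \ref{sec:upper} and \ref{sec:lower}. We end with open problems in Section \ref{sec:questions}.

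We write $\ip fg=\sum_xf(x)g(x)$. The law of simple random walk from $x$ is $\PP_x$, and $T_z$ is its first visit to $z$, counting time $0$. The distribution at time $n$ of a walk from $0$ is $p_n$; for the mobile process this refers to the rate-one walk. Positive constants $c,C$ may depend on $d$ and $\lambda$, and $f\asymp g$ means that $cg\le f\le Cg$ for all large $t$.

\section{Model specifics, test cars, and protected spaces}\label{sec:model}

\subsection{The two processes}

\begin{defn}
Independently for each $y\in\bZ^d$, choose a \emph{mark} consisting of
\begin{itemize}
\item a type $\eta(y)$, equal to $1$ (a car) or $-1$ (a space) with equal probabilities;
\item a priority, uniform on $[0,1]$;
\item a path $X^y$ from $y$, with the law appropriate to the type and the process.
\end{itemize}
Each particle follows its path. Whenever a site holds both cars and spaces, they are removed in pairs, in order of priority, until at most one type remains. Paths continue to be defined after removal.
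\end{defn}

In the parking process the path of a space is constant. The mobile process is well defined by \cite[Lemma 1]{CRS}. Surviving cars are called \emph{active} and surviving spaces \emph{free}. Let $A_t(x)$ and $B_t(x)$ be their numbers at $x$ at time $t$. Translation invariance gives
\[
\rho_t:=\bP[\tau>t]=\bE A_t(0)=\bE B_t(0).
\]
The law of $(A_t,B_t)$ does not depend on how ties are broken, so using priorities does not change $\rho_t$. In discrete time we put $m_t=\bE[\tau\wedge t]=\sum_{v<t}\rho_v$.

\subsection{Tracers and test cars}

We recall the tracer construction of \cite{BL,CRS}; for discrete time see also \cite{BP}. If one car is added to a site just before the removals, the set of survivors there either gains one car or loses one space. The symmetric statement holds for an added space. Applying this at each step gives the following.

\begin{lem}\label{lem:tracer}
Fix the marks and delete the particle starting at $y$. At every time, the sets of survivors in the original and reduced processes differ in exactly one particle. This particle either has type $\eta(y)$ and survives only in the original process, or has the opposite type and survives only in the reduced process. The role of the extra particle passes only between particles at the same site.
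\end{lem}

The position $Y^y_t$ of the extra particle is the \emph{tracer}. It is a martingale, with $\bE|Y^y_t-y|^2\le Ct$. Deleting a particle at a later time creates a tracer in the same way.

Let $F$ be a function of independent marks, and for each $y$ let $F^y$ be a function not depending on the mark of $y$. Burkholder's and Minkowski's inequalities, applied to the Doob martingale of $F$, give
\begin{equation}\label{eq:ES}
\|F-\bE F\|_r^2\le C_r\sum_y\|F-F^y\|_r^2\qquad(r\ge2).
\end{equation}
For $r=2$ this is the Efron--Stein inequality, with $C_2=1$. We always take $F^y$ to be the value of $F$ when particle $y$ is deleted.

\begin{lem}\label{lem:var}
In both processes, for all $t\ge0$ and $\ell>0$, the variances of $\ip{p_\ell}{A_t}$ and $\ip{p_\ell}{B_t}$ are at most $C\ell^{-d/2}$.
\end{lem}

\begin{proof}
Deleting $y$ changes either quantity by at most $p_\ell(Y^y_t)$. By translation invariance,
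\[
\sum_y\bE\,p_\ell(Y^y_t)^2=\sum_xp_\ell(x)^2\le C\ell^{-d/2}.
\]
Now apply \eqref{eq:ES}.
\end{proof}

A \emph{test car} is an independent walk that moves like a car but does not affect the process. Let $q(s,n)$ be the probability that a test car started at the origin at time $s$ meets a free space during $[s,s+n]$.

\begin{lem}\label{lem:test}
In both processes, for $t\ge0$ and $\ell,n\ge1$,
\[
\rho_{t+\ell+n}\le\big(1-q(t+\ell,n)\big)\rho_t+C\ell^{-d/4}.
\]
\end{lem}

\begin{proof}
Let $\omega$ be the process, and suppose that particle $0$ is a car. Form $\omega'$ by resampling its steps after time $t$, and form $\omega^-$ by deleting it. By Lemma \ref{lem:tracer}, every free space of $\omega'$ is free in $\omega^-$. Also, $\omega$ and $\omega^-$ have the same free spaces for as long as car $0$ is active in $\omega$. An active car never shares a site with a free space. Hence, if the original path of car $0$ meets a free space of $\omega'$, the car has parked in $\omega$ by that time.

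The processes $\omega$ and $\omega'$ agree up to time $t$, and after time $t$ the original path is a test car for $\omega'$. Let $\chi(x)\in[0,1]$ be the conditional probability, given the process, that a test car started at $x$ at time $t+\ell$ meets a free space within time $n$. By translation invariance and the symmetry of $p_\ell$,
\[
\rho_t-\rho_{t+\ell+n}\ge\bE\big[\one_{\{\tau>t\}}(p_\ell*\chi)(X^0_t)\big]
=\bE\big[A_t(0)(p_\ell*\chi)(0)\big]=\bE\big[\ip{p_\ell}{A_t}\chi(0)\big].
\]
By Lemma \ref{lem:var}, the last expression is at least $\rho_t\bE\chi(0)-C\ell^{-d/4}$.
\end{proof}

\subsection{Protecting a space}

We now consider the parking process, and allow the paths of the cars to be independent Markov chains with a common time-dependent nearest-neighbour kernel. Fix a site $z$ and a time $s$. For $v\le s$, let $g_v(x)$ be the probability that a path at $x$ at time $v$ visits $z$ by time $s$. Put $\Psi_v=-\log(1-g_v)$, except that $\Psi_v=0$ at $z$ and at any site that the chain never visits. We assume that $\Psi_v$ is finite. Let $\mathcal V$ be the event that no path of a car, parked or not, visits $z$ by time $s$.

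\begin{lem}\label{lem:protect}
If $\eta(z)=-1$, then
\[
\bP[B_s(z)=1\mid\eta]=e^{-\ip{\Psi_0}{\eta}}\;
\bE\Big[\exp\Big(-\sum_{v<s}\ip{\Psi_v-\Psi_{v+1}}{B_v}\Big)\Bigm|\eta,\mathcal V\Big].
\]
\end{lem}

\begin{proof}
For a space $x$, let $\sigma_x$ be the minimum of $s$ and the time at which $x$ is filled. Note that $\Psi_s=0$. Reveal the types, the priorities, and each path until its car parks or time $s$ is reached. The unrevealed parts of the paths are then independent, so the conditional probability of $\mathcal V$ is $B_s(z)\exp(-\sum_{x\text{ space}}\Psi_{\sigma_x}(x))$. Therefore
\[
\bP[B_s(z)=1\mid\eta]=\bE\Big[\one_{\mathcal V}\exp\Big(\sum_{x\text{ space}}\Psi_{\sigma_x}(x)\Big)\Bigm|\eta\Big].
\]
The lemma follows from $\bP[\mathcal V\mid\eta]=\exp(-\sum_{y\text{ car}}\Psi_0(y))$ and the identity
\begin{equation}\label{eq:telescope}
\sum_{x\text{ space}}\big(\Psi_0(x)-\Psi_{\sigma_x}(x)\big)=\sum_{v<s}\ip{\Psi_v-\Psi_{v+1}}{B_v}.
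\end{equation}
All these sums have finitely many non-zero terms.
\end{proof}

We shall apply this formula once to protect the origin, and then again to protect a second site. The resulting measures have the following form.

\begin{defn}
Let $d\ge4$. Let $S$ be either $\{0\}\times[0,t]$, or its union with $\{z\}\times[0,s]$ for some $z\ne0$ and $s\le t$. A \emph{$t$-tilt} is a law $\bQ$ with independent marks and uniform priorities, under which the one or two protected sites are spaces, the path of each car is a simple random walk conditioned to avoid $S$, and $\sum_y|\bE_\bQ\eta(y)|\le Ct$.
\end{defn}

\section{Probabilistic bounds}\label{sec:bounds}

From here until Section \ref{sec:mobile}, time is discrete unless we say otherwise. We use the following standard facts; see \cite{LL}. For $n\ge1$ and unit vectors $e,e'$,
\begin{equation}\label{eq:heat}
p_n(x)\le Cn^{-d/2}e^{-c|x|^2/n},\qquad \sum_x|p_n(x+e)-p_n(x+e')|\le Cn^{-1/2}.
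\end{equation}
Let $d\ge4$. Then $G(x)$ has order $(1+|x|)^{2-d}$, so $G\in\ell^3$, and $G\in\ell^2$ if $d\ge5$. For $d=4$ we have $G(x)=2\pi^{-2}|x|^{-2}+O(|x|^{-4})$. Finally, a walk avoids any two given sites at all positive times with probability at least $c$.

For $d\ge4$, define $\phi_n(x)=\PP_x[T_0\le n]$, so that $\phi_\infty=\gamma G$. Let $\psi_n=-\log(1-\phi_n)$ away from the origin, with $\psi_n(0)=0$, and let $\delta_n=\psi_n-\psi_{n-1}$. Put
\[
\kappa=2\gamma^2/\pi^2\quad\text{if }d=4,\qquad \kappa=0\quad\text{if }d\ge5.
\]
Since $\gamma<1$, we have $\kappa<1/4$.

\begin{lem}\label{lem:rw}
Let $d\ge4$, $n\ge1$ and $z\ne0$.
\begin{itemize}
\item[(i)] $\phi_n(x)\le CG(x)e^{-c|x|/\sqrt n}$ and $0\le\phi_\infty-\phi_n\le Cn^{1-d/2}$.
\item[(ii)] $0\le\delta_n\le Cp_n$ and $\gamma\le\sum_x\delta_n(x)\le\gamma+C/n$.
\item[(iii)] $\sum_x|\phi_{n-1}(x+e)-\phi_{n-1}(x+e')|\le C\sqrt n$ for unit vectors $e,e'$.
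\item[(iv)] $\sum_x\phi_n(x)^2=2\kappa\log n+O(1)$ and $\sum_x\phi_n(x)\phi_\infty(x-z)\le2\kappa\log(1+n/|z|^2)+C$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by summing the first bound in \eqref{eq:heat} over times up to $n$, and over times beyond $n$.

Let $\gamma_n$ be the probability of no return in the first $n$ steps, so that $\gamma\le\gamma_n\le\gamma+C/n$. Time reversal gives $\sum_x\PP_x[T_0=n]=\gamma_n$. For $x\ne0$,
\[
\PP_x[T_0=n]\le\delta_n(x)\le\PP_x[T_0=n](1+C\phi_n(x)).
\]
As $\sum_x\phi_n(x)\le n+1$, we have $\ip{p_n}{\phi_n}\le C/n$, and (ii) follows. Part (iii) follows from \eqref{eq:heat} and the last-visit decomposition $\phi_n=\sum_{u\le n}\gamma_{n-u}p_u$.

Part (iv) is immediate for $d\ge5$. For $d=4$, part (i) shows that the first sum is within $O(1)$ of $\gamma^2\sum_{|x|\le\sqrt n}G(x)^2$, which is $(4\gamma^2/\pi^2)\log n+O(1)$. In the second sum, the sites outside the annulus $2|z|<|x|\le\sqrt n$ contribute $O(1)$. Within the annulus we use $G(x-z)=G(x)+O(|z||x|^{-3})$.
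\end{proof}

We call $F$ a \emph{$t$-local statistic of size $\Lambda$} if $F=\sum_{v\le t}\ip{f_v}{B_v}$, or the same with $A_v$ in place of $B_v$, where
\[
0\le f_v(x)\le\Lambda_ve^{-a|x-x_0|/\sqrt t}\qquad\text{and}\qquad\sum_v\Lambda_v\le\Lambda.
\]
The site $x_0$ is arbitrary. The constant $a>0$ is fixed, and other constants may depend on it.

\begin{lem}\label{lem:local}
Let $\bQ$ be a $t$-tilt, or let $\bQ=\bP$ in any dimension. If $F$ is a $t$-local statistic of size $\Lambda$, then for every $r\ge2$,
\[
\|F-\bE_\bQ F\|_{L^r(\bQ)}\le C_r\Lambda t^{d/4}\qquad\text{and}\qquad|\bE_\bQ F-\bE F|\le C\Lambda t.
\]
\end{lem}

\begin{proof}
Let $h_v(x)$ be the probability that a simple random walk at $x$ at time $v$ avoids $S$ from then on, with $h\equiv1$ if $\bQ=\bP$. Off $S$, this is at least $c$ and non-decreasing in $v$. A car steps from $x$ to a neighbour $x'$ with probability $h_{v+1}(x')/(2dh_v(x))$.

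Let $Y$ be a tracer started off $S$. Whether it follows a car or a space, $\exp(\theta\cdot Y_v-|\theta|^2v)/h_v(Y_v)$ is a supermartingale for each vector $\theta$. Take $\theta$ of length $t^{-1/2}$ along the coordinate directions. Conditionally on everything up to any time $u\le t$, we obtain
\begin{equation}\label{eq:tracertail}
\bQ\Big[\max_{u\le v\le t}|Y_v-Y_u|\ge b\sqrt t\Big]\le Ce^{-cb}\qquad(b\ge0).
\end{equation}
Hence $\|F-F^y\|_r\le C_r\Lambda e^{-c_r|y-x_0|/\sqrt t}$ for unprotected $y$. The marks of protected sites play no role, so \eqref{eq:ES} gives the first bound.

The expected number of paths that hit $S$ under $\bP$ is at most $2(t+1)$. We can therefore couple $\bP$ and $\bQ$ so that the expected number of differing marks is at most $Ct$. By Lemma \ref{lem:tracer}, changing one mark changes $F$ by at most $2\Lambda$.
\end{proof}

We also need a finer comparison of means, in which only the steps of active cars are counted.

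\begin{lem}\label{lem:hybrid}
Let $d\ge4$. Suppose that under $\bQ$ the types are independent and the origin is a space. Suppose also that at each time $v<t$, every active car independently takes the first step of a walk conditioned to avoid $0$ for $u_v$ steps, where $1\le u_v\le t$ is deterministic. Let $F=\sum_{v\le t}\ip{f_v}{B_v}$, or the same with $A_v$, where the $f_v$ have finite support. Then
\[
|\bE_\bQ F-\bE F|\le C\Big(\sum_v\|f_v\|_\infty\Big)\Big(\sum_y|\bE_\bQ\eta(y)|+m_t\sqrt t\Big).
\]
\end{lem}

\begin{proof}
Extend the conditioned kernels by letting a car at $0$ take an ordinary step. Whatever kernels are in use, inserting or deleting one particle creates one tracer, and so changes the expectation of $F$ by at most $\sum_v\|f_v\|_\infty$. Replacing the law of the types by their law under $\bP$ accounts for the first term.

Now compare the process that switches from ordinary to conditioned steps at time $v$ with the process that switches at time $v+1$. At time $v$, both have on average $\rho_v$ cars at each site. For a car at $x$, the two possible steps can be coupled to agree except with probability at most
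\[
C\sum_{e,e'}|\phi_{u_v-1}(x+e)-\phi_{u_v-1}(x+e')|.
\]
By Lemma \ref{lem:rw}(iii), the expected number of disagreements is at most $C\rho_v\sqrt t$. Each amounts to one deletion and one insertion. Summing over $v<t$ gives the second term.
\end{proof}

\section{Polynomial bounds on $\bP[\tau>t]$}\label{sec:poly}

As in \cite{BL,PRS,JJLS}, the lower bound comes from the initial imbalance in a box. Tracers let us use a box of side $O(\sqrt t)$, which avoids a logarithmic loss.

\begin{prop}\label{prop:polylower}
In both the parking process and the mobile process, $\rho_t\ge ct^{-d/4}$ for all $d\ge1$ and $t\ge1$.
\end{prop}

\begin{proof}
Let $I$ be a cube of side $L$, and let $F=\ip{\one_I}{A_t-B_t-\eta}$. Then $\bE F=0$ and $|F-F^y|=|\one_I(Y^y_t)-\one_I(y)|$. By \eqref{eq:ES} and translation invariance,
\[
\bE F^2\le\bE\big|I\triangle(I+Y^0_t)\big|\le CL^{d-1}\sqrt t.
\]
Hence
\[
2\rho_tL^d\ge\bE|\ip{\one_I}{\eta}|-\bE|F|\ge cL^{d/2}-CL^{(d-1)/2}t^{1/4}.
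\]
Take $L=\lceil K\sqrt t\rceil$ for a large constant $K$.
\end{proof}

\begin{prop}\label{prop:polyupper}
In the parking process, $\rho_t\le Ct^{-\alpha}$ for all $t\ge1$, where $\alpha=\min\{d,3\}/4$.
\end{prop}

\begin{proof}
Fix $T$, and let $K=\max_{1\le s\le T}s^\alpha\rho_s$ be attained at $s=t$. We bound $K$ independently of $T$. Let $\eps>0$ be a small constant and put $n=\lfloor\eps t\rfloor$. We may assume that $K\ge1$ and $n\ge1$.

Spaces only disappear, so $B_t\le B_v$ for $v\le t$. Lemma \ref{lem:local}, applied to the $v$-local statistic $\ip{p_v}{B_v}$, gives
\[
\|\ip{p_v}{B_t}\|_6\le\rho_v+Cv^{-d/4}\le CK(v+1)^{-\alpha}\qquad(1\le v\le t).
\]
The final bound also holds for $v=0$. Since $\bE\ip{p_v}{B_t}=\rho_t$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
\bE\ip{p_v}{B_t}^2\le C\rho_t^{4/5}K^{6/5}(v+1)^{-6\alpha/5}.
\end{equation}

Let $X$ be an independent walk from $0$, and let $N=\sum_{u<n}B_t(X_u)$. Then $\bE N=n\rho_t$ and $q(t-n,n)\ge\bP[N>0]$. By translation invariance, \eqref{eq:holder} and the inequality $6\alpha/5\le9/10$,
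\[
\bE N^2\le2n\sum_{u<n}\bE\big[\ip{p_{\lfloor u/2\rfloor}}{B_t}\ip{p_{\lceil u/2\rceil}}{B_t}\big]
\le Cn^{2-6\alpha/5}\rho_t^{4/5}K^{6/5}=C(n\rho_t)^2(t/n)^{6\alpha/5}.
\]
Thus $q(t-n,n)\ge(\bE N)^2/\bE N^2\ge c\eps^{9/10}$. Lemma \ref{lem:test}, applied at time $t-2n$ with $\ell=n$, now gives
\[
K\le(1-c\eps^{9/10})(1-2\eps)^{-\alpha}K+C_\eps.
\]
For small $\eps$ the coefficient of $K$ is less than $1$, so $K$ is bounded.
\end{proof}

These two propositions prove Theorem \ref{thm:tail} for $d\le3$. In the next two sections we assume that $d\ge4$, so that $\rho_t\le Ct^{-3/4}$ and $m_t\le Ct^{1/4}$.

\section{Upper bound on $\bE[\tau\wedge t]$}\label{sec:upper}

\subsection{An exponential moment}

Lemma \ref{lem:protect} leads to exponential moments, which Lemma \ref{lem:local} does not control when $d=4$. We obtain them in two stages. Early in the process a tracer cannot have travelled far, while later there are few cars left.

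\begin{lem}\label{lem:exp}
If $\bQ$ is a $t$-tilt and $F$ is a $t$-local statistic of size $\Lambda=O(t^{1-d/2})$, then
\[
\bE_\bQ e^{-F}\le Ce^{-\bE F}+Ct^{-2d}.
\]
\end{lem}

\begin{proof}
Put $s=\lfloor\sqrt t\rfloor$. Let $\mathcal G$ be generated by the types, the priorities and the first $s$ steps of every path, and let $L=\bE_\bQ[F\mid\mathcal G]$. A tracer moves at most $s$ steps by time $s$, and obeys \eqref{eq:tracertail} afterwards. So changing the mark of $y$ changes $L$ by at most $C\Lambda e^{-c|y-x_0|/\sqrt t}$. The squares of these deterministic bounds sum to $O(\Lambda^2t^{d/2})=O(1)$. By the Azuma--Hoeffding estimate and Lemma \ref{lem:local},
\[
\bE_\bQ e^{-L}\le Ce^{-\bE_\bQ F}\le Ce^{-\bE F}.
\]

Given $\mathcal G$, the statistic $F$ is a function of the independent future paths of the cars active at time $s$. Apply \eqref{eq:ES} to these paths, deleting cars at time $s$, and use \eqref{eq:tracertail}. For $r\ge4$ we get
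\[
\bE_\bQ\big[|F-L|^r\bigm|\mathcal G\big]\le C_r\big(\Lambda^2\ip f{A_s}\big)^{r/2},\qquad f(x)=e^{-c_r|x-x_0|/\sqrt t}.
\]
Now $\ip f{A_s}$ is a $t$-local statistic of size $1$. By Lemma \ref{lem:local}, its $L^{r/2}(\bQ)$ norm is at most
\[
C_r\big(\rho_st^{d/2}+t+t^{d/4}\big)\le C_rt^{d/2-3/8}.
\]
Hence $\|F-L\|_r\le C_rt^{-3/16}$. Taking $r$ large gives $\bQ[|F-L|>1]\le Ct^{-2d}$. Since $F\ge0$, the lemma follows.
\end{proof}

\subsection{Proof of the upper bound}

Fix $t$. For $1\le n\le t$, let $\bQ_n$ be the following $t$-tilt. The origin is a space, all paths of cars are conditioned to avoid it up to time $t$, and
\[
\bQ_n[\eta(y)=\pm1]=\frac{e^{\mp\psi_n(y)}}{2\cosh\psi_n(y)}\qquad(y\ne0).
\]
Define
\[
Z_n=\frac12\prod_{y\ne0}\cosh\psi_n(y),\qquad W=\sum_{v<t}\ip{\delta_{t-v}}{B_v}.
\]
Since $\log\cosh\psi_n=\phi_n^2/2+O(\phi_n^3)$ away from $0$, Lemma \ref{lem:rw}(iv) gives $cn^\kappa\le Z_n\le Cn^\kappa$. For $d\ge5$ we have $Z_n\to Z$.

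Apply Lemma \ref{lem:protect} with $z=0$, $s=t$ and $\Psi_v=\psi_{t-v}$, and average over $\eta$. This gives the exact formula
\begin{equation}\label{eq:exact}
\rho_t=Z_n\,\bE_{\bQ_n}\exp\big(-\ip{\psi_t-\psi_n}{\eta}-W\big).
\end{equation}

\begin{prop}\label{prop:upper}
For $d\ge4$ and $t\ge2$,
\[
\rho_t\le Ct^\kappa e^{-\gamma m_{\lceil t/2\rceil}}\qquad\text{and}\qquad\gamma m_t\le(\kappa+d/4)\log t+C.
\]
\end{prop}

\begin{proof}
We have $W\ge F:=\sum_{v<t/2}\ip{\delta_{t-v}}{B_v}$. By Lemma \ref{lem:rw}(ii), $F$ is $t$-local of size $O(t^{1-d/2})$, and $\bE F\ge\gamma m_{\lceil t/2\rceil}$. Taking $n=t$ in \eqref{eq:exact} and applying Lemma \ref{lem:exp}, we find that
\[
\rho_t\le Ct^\kappa e^{-\gamma m_{\lceil t/2\rceil}}+Ct^{\kappa-2d}.
\]
Both claims now follow from $\rho_t\ge ct^{-d/4}$.
\end{proof}

\section{Lower bound on $\bE[\tau\wedge t]$}\label{sec:lower}

\subsection{Outline of proof}

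To bound \eqref{eq:exact} from below, we must show that $W$ is not much larger than $\gamma m_t$. For $1\le n\le t/2$, write $W=W_1+W_2$, where $W_1$ contains the terms with $v<t-n$. By Lemma \ref{lem:rw}(ii), $W_1$ is $t$-local of size $O(n^{1-d/2})$, and
\begin{equation}\label{eq:split}
\bE W_1=(\gamma+O(1/n))\,m_{t-n},\qquad 0\le W_2\le\ip{\psi_n}{B_{\lfloor t/2\rfloor}}.
\end{equation}
Our comparison lemmas handle $W_1$. For $W_2$, we need to know that protecting the origin does not leave many free spaces near it. We prove this by protecting a second space. The resulting estimate is useful only once $m_t$ is known to be fairly large, so we begin with a rough lower bound.

\subsection{A first lower bound}

\begin{lem}\label{lem:first}
We have $\gamma m_t\ge(1-o(1))\log t$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. Let $s_0=0$ and $s_{j+1}=s_j+n_j$, where $n_j=1+\lfloor\eps s_j\rfloor$. Define $\bQ$ by making the origin a space and then, successively for each $j$, conditioning the paths of the cars active at time $s_j$ to avoid $0$ until time $s_{j+1}$. Given the past, the $j$th of these events has probability $\exp(-\ip{\psi_{n_j}}{A_{s_j}})$. If they all occur, the origin stays free. Hence, by Jensen's inequality,
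\begin{equation}\label{eq:blocks}
\rho_{s_J}\ge\frac12\bE_\bQ\exp\Big(-\sum_{j<J}\ip{\psi_{n_j}}{A_{s_j}}\Big)\ge\frac12\exp\Big(-\sum_{j<J}\bE_\bQ\ip{\psi_{n_j}}{A_{s_j}}\Big).
\end{equation}

Cars active at time $s_j$ were also active at time $s_{j-1}$. So the $j$th term in the last sum is at most $\bE_\bQ\ip{f_j}{A_{s_{j-1}}}$, where
\[
f_j=\frac{p_{n_{j-1}}*\psi_{n_j}}{1-\phi_{n_{j-1}}}
\]
away from $0$, and $f_j(0)=0$. By \eqref{eq:heat} and Lemma \ref{lem:rw}(ii), for large $j$ we have $\|f_j\|_\infty\le C/n_j$ and
\[
\sum_xf_j(x)\le\sum_x\psi_{n_j}(x)+\frac C{n_j}\sum_x\phi_{n_{j-1}}(x)\le(1+\eps)\gamma n_j.
\]
Apply Lemma \ref{lem:hybrid} with $t=s_{j-1}$, and recall that $m_t\sqrt t\le Ct^{3/4}$. For large $j$, the $j$th term is then at most
\[
(1+\eps)\gamma n_j\rho_{s_{j-1}}+C_\eps s_j^{-1/4}\le(1+\eps)^4\gamma\,(m_{s_{j-1}}-m_{s_{j-2}})+C_\eps s_j^{-1/4}.
\]
Here we used that $\rho$ is non-increasing and $n_j/n_{j-2}\to(1+\eps)^2$.

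The errors are summable. Thus \eqref{eq:blocks} and monotonicity give $\rho_t\ge c_\eps e^{-bm_t}$ for all $t$, where $b=(1+\eps)^4\gamma$. Then $e^{bm_{t+1}}-e^{bm_t}\ge bc_\eps$, so $bm_t\ge\log t-C_\eps$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Free spaces near a protected space}

A two-space estimate for $d\ge5$, proved by a different method, is used in \cite{BP}. We need one that holds under $\bQ_n$ and covers $d=4$. For $z\ne0$, let
\[
\beta(z)=\PP_z[\text{the walk avoids }\{0,z\}\text{ at all positive times}]\cdot\PP_z[T_0=\infty].
\]
Then $\max\{c,\gamma-2\phi_\infty(z)\}\le\beta(z)\le\gamma$.

\begin{lem}\label{lem:pair}
For $t\ge8$, $1\le n\le t$ and $z\ne0$,
\[
\bQ_n[B_{\lfloor t/2\rfloor}(z)=1]\le Ct^\kappa\big(1+n/|z|^2\big)^{2\kappa}\exp\big(-\beta(z)m_{\lfloor t/4\rfloor}\big).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:protect} under $\bQ_n$, with $s=\lfloor t/2\rfloor$. For $x\notin\{0,z\}$ we have
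\[
g_v(x)=\PP_x[T_z\le s-v\mid T_0>t-v]\le1-c,
\]
and $\Psi_v$ vanishes at $0$ and $z$.

We first bound the normalising factor. The $\bQ_n$-expectation of $\one_{\{\eta(z)=-1\}}e^{-\ip{\Psi_0}\eta}$ is at most
\[
\prod_{x\notin\{0,z\}}\frac{\cosh(\psi_n(x)+\Psi_0(x))}{\cosh\psi_n(x)}\le\exp\Big(\ip{\psi_n}{\Psi_0}+\frac12\ip{\Psi_0}{\Psi_0}\Big).
\]
Now $\psi_n(x)\le\phi_n(x)(1+CG(x))$ and $\Psi_0(x)\le\phi_t(x-z)(1+CG(x)+CG(x-z))$. Terms of degree at least three in $G$ have bounded sum, because $G\in\ell^3$. By Lemma \ref{lem:rw}(iv), the expectation is therefore at most $Ct^\kappa(1+n/|z|^2)^{2\kappa}$.

Reweighting the types by this factor and conditioning the paths on $\mathcal V$ produces a $t$-tilt $\bQ'$. It remains to show that
\begin{equation}\label{eq:pairgoal}
\bE_{\bQ'}e^{-W'}\le Ce^{-\beta(z)m_{\lfloor t/4\rfloor}},\qquad\text{where}\quad W'=\sum_{v<s}\ip{\Psi_v-\Psi_{v+1}}{B_v}.
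\end{equation}
For $x\notin\{0,z\}$,
\[
g_v(x)=\sum_{u\le s-v}\PP_x[T_z=u<T_0]\,\frac{1-\phi_{t-v-u}(z)}{1-\phi_{t-v}(x)}.
\]
Both subscripts of $\phi$ are at least $t/2$. Replacing them by $\infty$ turns $g_v(x)$ into $\bar g_{s-v}(x)$, where $\bar g_u(x)=\PP_x[T_z\le u\mid T_0=\infty]$. By Lemma \ref{lem:rw}(i), this changes $\Psi_v(x)$ by $O(t^{1-d/2}\phi_t(x-z))$. By \eqref{eq:telescope}, it changes $W'$ by $O(t^{2-d/2})=O(1)$.

The increment of $-\log(1-\bar g_u(x))$ from $u-1$ to $u$ is at least
\[
k_u(x):=\PP_x[T_z=u,\ T_0=\infty].
\]
Note that $k_u$ vanishes at $0$ and $z$ for $u\ge1$. Hence
\[
W'\ge F-C,\qquad\text{where}\quad F=\sum_{v<\lfloor t/4\rfloor}\ip{k_{s-v}}{B_v}.
\]
Since $k_u(x)\le p_u(x-z)$, the statistic $F$ is $t$-local of size $O(t^{1-d/2})$. Reversing the first $u$ steps shows that $\sum_xk_u(x)\ge\beta(z)$, so $\bE F\ge\beta(z)m_{\lfloor t/4\rfloor}$. Lemma \ref{lem:exp} now gives \eqref{eq:pairgoal}. Its error term is absorbed because $t^{-2d}\le Ce^{-\gamma m_t}$, by Proposition \ref{prop:upper}.
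\end{proof}

\subsection{Proof in dimension four}

\begin{proof}[Proof of Theorems \ref{thm:constants} and \ref{thm:tail} for $d=4$]
Let $D_t=(1+\kappa)\log t-\gamma m_t$. Proposition \ref{prop:upper} and Lemma \ref{lem:first} give
\[
-C\le D_t\le(\kappa+o(1))\log t.
\]
Suppose that $D_t$ is unbounded. Then there is a sequence of times $t$ with $D_t=\max_{1\le s\le t}D_s$, along which $D_t\to\infty$. At such a time $D_t\ge D_{t-1}$, and so
\begin{equation}\label{eq:record}
\gamma\rho_t\le\gamma\rho_{t-1}\le\frac{1+\kappa}{t-1}.
\end{equation}
Put $n=\lceil te^{-D_t}\rceil$. Since $\kappa<1/4$, we have $t^{3/4}\le n\le t/2$ far enough along the sequence.

We have $\sum_y|\bE_{\bQ_n}\eta(y)|\le Cn$. Hence Lemma \ref{lem:hybrid} and \eqref{eq:split} give
\[
\bE_{\bQ_n}W_1\le\bE W_1+\frac Cn(n+t^{3/4})\le\gamma m_t+C.
\]
Next, $\bE_{\bQ_n}W_2\le\sum_z\psi_n(z)\,\bQ_n[B_{\lfloor t/2\rfloor}(z)=1]$. Fix $R$ so that $\beta(z)\ge0.9\gamma$ for $|z|>R$, and split this sum into three ranges.
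\begin{itemize}
\item The terms with $|z|\le R$ contribute $O(1)$.
\item For $R<|z|\le\log t$, Lemmas \ref{lem:first} and \ref{lem:pair} bound each probability by $t^{3\kappa-0.9+o(1)}$. These terms contribute $o(1)$.
\item For $|z|>\log t$ we have $(\gamma-\beta(z))m_t\le C$, because $m_t\le C\log t$. Also
\[
t^\kappa e^{-\gamma m_{\lfloor t/4\rfloor}}\le Ct^{-1}e^{D_{\lfloor t/4\rfloor}}\le Ct^{-1}e^{D_t}\le C/n.
\]
By Lemma \ref{lem:pair}, these terms contribute at most $Cn^{-1}\sum_{z\ne0}\psi_n(z)(1+n/|z|^2)^{2\kappa}$. This is $O(1)$ by Lemma \ref{lem:rw}(i), since $2\kappa<1$.
\end{itemize}
Thus $\bE_{\bQ_n}W\le\gamma m_t+C$. Moreover $\bE_{\bQ_n}\ip{\psi_t-\psi_n}\eta\le0$, since $\psi_t\ge\psi_n$ and $\bE_{\bQ_n}\eta\le0$. Jensen's inequality in \eqref{eq:exact} gives
\[
t\rho_t\ge c\,t\,n^\kappa e^{-\gamma m_t}=c\,(n/t)^\kappa e^{D_t}\ge ce^{(1-\kappa)D_t}\to\infty,
\]
which contradicts \eqref{eq:record}.

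So $D_t=O(1)$, which is part 1 of Theorem \ref{thm:constants}. Proposition \ref{prop:upper} then gives $\rho_t\le C/t$, and Proposition \ref{prop:polylower} gives $\rho_t\ge c/t$.
\end{proof}

\subsection{Proof in higher dimensions}

\begin{proof}[Proof of Theorems \ref{thm:constants} and \ref{thm:tail} for $d\ge5$]
We work under $\bQ_t$ and split $W$ at $n=\lceil t^{0.9}\rceil$. Since $m_t\le C\log t$ and $\rho$ is non-increasing, $m_t-m_{t-n}=O(nt^{-1}\log t)$. So \eqref{eq:split} gives $\bE W_1=\gamma m_t+O(t^{-0.1}\log t)$.

The size $\Lambda=O(n^{1-d/2})$ of $W_1$ satisfies $\Lambda t^{d/4}=O(t^{-0.1})$ and $\Lambda t=O(t^{-0.1})$. Lemma \ref{lem:local}, with $r$ large, therefore yields
\[
\bQ_t\big[|W_1-\gamma m_t|>t^{-0.05}\big]\le Ct^{-2d}=o(e^{-\gamma m_t}).
\]
Fix $R$ so that $\beta(z)\ge0.95\gamma$ for $|z|>R$. By \eqref{eq:split} and Lemmas \ref{lem:first} and \ref{lem:pair},
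\[
\bE_{\bQ_t}W_2\le C\sum_{z\ne0}\psi_n(z)e^{-\beta(z)m_{\lfloor t/4\rfloor}}\le Ct^{-c}+Cn\,t^{-0.95+o(1)}\to0.
\]
As $W_1,W_2\ge0$, these estimates show that $\bE_{\bQ_t}e^{-W}=(1+o(1))e^{-\gamma m_t}$. By \eqref{eq:exact},
\[
\rho_t=(Z+o(1))e^{-\gamma m_t}.
\]
It follows that $e^{\gamma m_{t+1}}-e^{\gamma m_t}=e^{\gamma m_t}(e^{\gamma\rho_t}-1)\to\gamma Z$. Hence $e^{\gamma m_t}\sim\gamma Zt$ and $\rho_t\sim1/(\gamma t)$.
\end{proof}

\section{Parking in moving spaces}\label{sec:mobile}

We now consider the mobile process, where the motion of the spaces gives a direct estimate of $q$. Put $\alpha=\min\{d,4\}/4$. The difference between the paths of a car and a space is a simple random walk of rate $1+\lambda$. Let $R_n$ be the number of sites that it visits in time $n$, and let $\mu_n=\bE R_n$. The strong Markov property gives $\bE R_n^2\le2\mu_n^2$. It is classical that $\mu_n$ has order $\sqrt n$ for $d=1$ and $n/\log n$ for $d=2$, and that $\mu_n\sim(1+\lambda)\gamma n$ for $d\ge3$. In particular, $\mu_n\ge cn^\alpha$.

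\begin{lem}\label{lem:mobile}
Let $t\ge0$ and $\ell,n\ge1$, and suppose that $\eps:=1-\rho_{t+\ell+n}/\rho_t\le1/2$. Then
\[
q(t+\ell,n)\ge\frac{(1-\sqrt{2\eps})^2\,\mu_n\rho_t}{1+2\mu_n\rho_t\big(1+C\ell^{-d/2}\rho_t^{-2}\big)}.
\]
\end{lem}

\begin{proof}
Let $N'$ count the spaces that are free at time $t$ and whose paths meet the test car during $[t+\ell,t+\ell+n]$. Let $N$ count those among them that are still free at time $t+\ell+n$. Then $q(t+\ell,n)\ge\bP[N>0]\ge(\bE N)^2/\bE N'^2$.

Let $\mathcal B$ be the event that particle $0$ is a space and is free at time $t$. Let $R$ be the number of values taken, during the same time interval, by the difference between $X^0$ and the test car. Given $\mathcal B$, this has the law of $R_n$. By translation invariance, $\bE N'=\bE[R\one_{\mathcal B}]=\mu_n\rho_t$. In the same way, using the Cauchy--Schwarz inequality,
\[
\bE[N'-N]=\bE\big[R\one_{\mathcal B}\one_{\{\text{particle $0$ is removed by time }t+\ell+n\}}\big]\le\sqrt{2\eps}\,\mu_n\rho_t.
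\]

Now condition on the test car and on the process up to time $t$. Then $N'$ is a sum of independent indicators, with mean $\ip\pi{p_{\lambda\ell}*B_t}$. Here $\pi(x)$ is the probability that a path of a space, at $x$ at time $t+\ell$, meets the test car within time $n$. The function $\pi$ is independent of $B_t$, and $\sum_x\pi(x)$ is a conditional expectation of $R_n$. Therefore, by Lemma \ref{lem:var},
\[
\bE N'^2\le\bE N'+\bE R_n^2\;\bE\ip{p_{\lambda\ell}}{B_t}^2\le\mu_n\rho_t+2\mu_n^2\big(\rho_t^2+C\ell^{-d/2}\big).
\]
The lemma follows from these bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobile}]
For $d\le4$ the lower bound is Proposition \ref{prop:polylower}. For $d\ge5$ we use the result of \cite{CRS} that, for arbitrary jump rates and a non-degenerate integrable i.i.d.\ initial configuration, $\bE[A_t(0)+B_t(0)]\ge c/t$ for large $t$.

For the upper bound, we claim that
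\begin{equation}\label{eq:contract}
\rho_{t+2n}\le(1-c)\rho_t+Cn^{-\alpha}\qquad(t\ge0,\ n\ge1).
\end{equation}
This is clear if $\rho_t\le n^{-\alpha}$ or $\rho_{t+2n}\le\frac78\rho_t$. Otherwise $\mu_n\rho_t\ge c$ and $n^{-d/2}\rho_t^{-2}\le1$. Lemma \ref{lem:mobile} with $\ell=n$ then gives $q(t+n,n)\ge c$, and \eqref{eq:contract} follows from Lemma \ref{lem:test}.

Choose $J$ with $(1-c)^J\le1/4$, and apply \eqref{eq:contract} $J$ times with $n=t/(2J)$. We obtain $\rho_{2t}\le\rho_t/4+Ct^{-\alpha}$ for large $t$. Since $\alpha\le1$, this shows that $t^\alpha\rho_t$ is bounded.

Finally let $d\ge5$, so that $\rho_t\asymp1/t$. Put $n=t^{0.99}$ and $\ell=t^{0.9}$. If a car parks during $(t,t+n]$, then it and its space were both present at time $t-\ell$, and their paths meet during $[t,t+n]$. Counting all such pairs, and using Lemma \ref{lem:var}, we get
\[
\rho_t-\rho_{t+n}\le\mu_n\sup_x\bE\big[(p_\ell*A_{t-\ell})(0)\,(p_{\lambda\ell}*B_{t-\ell})(x)\big]\le\mu_n\big(\rho_{t-\ell}^2+C\ell^{-d/2}\big).
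\]
As $\ell^{-d/2}=o(t^{-2})$, the right side is $O(n/t^2)=o(\rho_t)$. Applying this at times $t$ and $t-\ell$ shows that $\rho_{t-\ell}\sim\rho_t\sim\rho_{t+n}$. Hence
\[
\rho_t-\rho_{t+n}\le(1+o(1))\mu_n\rho_t^2.
\]
In the other direction, $\mu_n\rho_t\to0$ and $\mu_{n-\ell}\sim\mu_n$, so Lemma \ref{lem:mobile} gives $q(t+\ell,n-\ell)\ge(1-o(1))\mu_n\rho_t$. Since $\ell^{-d/4}=o(n/t^2)$, Lemma \ref{lem:test} yields $\rho_t-\rho_{t+n}\ge(1-o(1))\mu_n\rho_t^2$. Thus
\[
\frac1{\rho_{t+n}}-\frac1{\rho_t}=(1+o(1))(1+\lambda)\gamma n.
\]
Summing along the sequence $t_{j+1}=t_j+t_j^{0.99}$, and using the monotonicity of $\rho$, we conclude that $1/\rho_t\sim(1+\lambda)\gamma t$.
\end{proof}

\section{Further questions}\label{sec:questions}

For $d=4$ we have shown that $t\,\bP[\tau>t]$ stays between two positive constants, and Theorem \ref{thm:constants} identifies its logarithmic average as $\gamma^{-1}+2\gamma/\pi^2$. We have not proved that it converges, although we expect that it does. For the mobile process with $\lambda\ne1$ and $d\le4$, it is also natural to ask for a leading constant.

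Our constants in Theorem \ref{thm:mobile} depend on $\lambda$, and we have treated fixed spaces only in discrete time, where Lemma \ref{lem:exp} can use the bounded speed of a tracer. Do the bounds hold in continuous time uniformly for $0\le\lambda\le1$?

Finally, the argument for $d=4$ relies on $\kappa$ being small. For other initial distributions, the corresponding exponent should grow with the variance. It would be interesting to know whether the formula for the leading constant changes form when the variance is large.

\end{document}
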